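\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
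\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\Oi}{O(\tau^\infty)}

\begin{document}

\title[Blow-up for the Maxwell--Pauli equations]{Finite time blow-up for the Maxwell--Pauli equations with anomalous magnetic moment in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Maxwell--Pauli equations on $\R^3$, which couple a charged Schr\"odinger particle of spin $1/2$ and gyromagnetic ratio $g$ to its own electromagnetic field. For $g=0$ they reduce to the Maxwell--Schr\"odinger system, which is globally well-posed. For $0<g\le2$ the conservation laws bound the energy norm of every smooth solution.

We prove that for every $g>2$, and for every value of the $L^2$ norm, there is a smooth finite energy solution which blows up in finite time. All of its charge, together with a nonzero magnetic flux, concentrates on a circle, and the kinetic and magnetic energies grow like $(T-t)^{-2}$. Thus $g=2$ is the exact threshold for blow-up of the energy norm. The proof combines a self-similar flux tube in the plane, found by a fixed point argument among monotone magnetic fields, with an expansion to all orders in the curvature of the circle, a modulated energy estimate and a compactness argument.
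\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the Maxwell--Pauli system in the Coulomb gauge,
\begin{equation}\label{eq:MP}
\begin{cases}
i\partial_t\psi=H(A)\psi+\nu V(|\psi|^2)\psi, & (t,X)\in\R\times\R^3,\\
\partial_t^2A-\Delta A=\PP J(\psi,A),\quad \dv A=0. &
\end{cases}
\end{equation}
Here $\psi$ takes values in $\C^2$ and $A$ in $\R^3$, $\PP$ is the projection onto divergence free fields, $V=(-\Delta)^{-1}$, and
\[
D_A=\nabla-iA,\qquad H(A)=-D_A^2-\gamma\,\sigma\cdot\curl A,\qquad
J(\psi,A)=2\Im(\psi^*D_A\psi)+\gamma\curl(\psi^*\sigma\psi),
\]
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices and $g=2\gamma\ge0$ is the gyromagnetic ratio. We allow $\nu\in\{0,1\}$. The choice $\nu=1$ gives the gauge invariant coupling to Maxwell's equations, while $\nu=0$ omits the electrostatic self-interaction, as in the one-electron case of the many-body model of \cite{Ki20}. All physical constants other than $g$ have been absorbed in the units and in the size of $\psi$. An electron has $\norm{\psi}_2^2=4\pi\alpha$, where $\alpha$ is the fine structure constant, and $g\approx2.0023$.

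Let $H^\infty=\bigcap_mH^m(\R^3)$. By a \emph{smooth solution} on an interval $I$ we mean a solution with $\psi,A\in C^\infty(I;H^\infty)$. We write $q(\psi,A)=\int\psi^*H(A)\psi$. The following basic facts are checked in Appendix \ref{app:a}.

\begin{proposition}\label{prop:basic}
A smooth solution of \eqref{eq:MP} is determined by the value of $(\psi,A,\partial_tA)$ at one time. It conserves the mass $\norm{\psi}_2^2$ and the energy
\[
E=q(\psi,A)+\frac\nu2\int V(|\psi|^2)|\psi|^2+\frac12\norm{\partial_tA}_2^2+\frac12\norm{\curl A}_2^2.
\]
\end{proposition}

\subsection{The spinless case $g=0$}
In this case \eqref{eq:MP} is the Maxwell--Schr\"odinger system, and there are no singularities. Global weak solutions were obtained by Guo, Nakamitsu and Strauss \cite{GNS95}. Nakamura and Wada \cite{NW07} proved that regular solutions are global, and Bejenaru and Tataru \cite{BT09} proved global well-posedness in the energy space.

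\subsection{The case $0<g\le2$}
For $g=2$ the operator $H(A)$ is the square $(-i\sigma\cdot D_A)^2$. Hence $H(A)\ge0$ for $0\le g\le2$, and one has the following well-known bound, whose short proof is recalled in Appendix \ref{app:b}.

\begin{proposition}\label{prop:bound}
If $0\le g\le2$, then for every smooth solution of \eqref{eq:MP} the quantity $\norm{D_A\psi}_2+\norm{\curl A}_2+\norm{\partial_tA}_2$ is bounded by a constant depending only on the mass and the energy.
\end{proposition}

When nuclei are present and $g=2$, the energy is bounded from below only if the coupling constants are small enough; see Fr\"ohlich, Lieb and Loss \cite{FLL86}, Loss and Yau \cite{LY86}, and Lieb, Loss and Solovej \cite{LLS95}. In the stable regime Kieffer \cite{Ki20} constructed global weak solutions. For the related Pauli--Darwin and Pauli--Poisswell systems we refer to Germain, Mauser and M\"oller \cite{GMM25}. In \cite{Ki20b}, Kieffer asked whether energetic instability affects the Cauchy problem, and in particular whether large coupling constants lead to blow-up in finite time.

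\subsection{The anomalous case $g>2$}
An anomalous moment makes the energy unbounded from below without any nucleus (compare \cite{FLL86}). Indeed, for $g>2$ a magnetic field can bind the particle, see \cite{BCEZ99} for the planar problem, so that $q$ takes negative values. Under concentration at scale $\lambda$ with fixed mass and flux, $q$ scales like $\lambda^{-2}$, whereas the magnetic and electrostatic energies scale like $\lambda^{-1}$.

This static instability does not by itself produce a singularity, since the energy is conserved and the field has inertia. We know of no earlier example of blow-up for \eqref{eq:MP}. Our main result provides one for every $g>2$. Let $(r,\theta,z)$ be cylindrical coordinates. Given $R>0$, let $\cC=\{r=R,\ z=0\}$, let $\delta_\cC$ be arc length measure on $\cC$, and put $x=(z,r-R)\in\R^2$.

\begin{theorem}\label{thm:main}
Let $g>2$ and $\nu\in\{0,1\}$. There are smooth, positive, radially nonincreasing functions $f,b\in L^1(\R^2)$, depending only on $g$, with the following property. Let $M>0$ and define $R$ by $2\pi R\norm{f}_{L^2(\R^2)}^2=M$. Then there exist $t_0<0$ and a smooth solution $(\psi,A)$ of \eqref{eq:MP} on $[t_0,0)$, with $\norm{\psi}_2^2=M$, such that
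\begin{equation}\label{eq:rate}
\lim_{t\to0^-}|t|\,\norm{D_A\psi(t)}_2\in(0,\infty),\qquad \lim_{t\to0^-}|t|\,\norm{\curl A(t)}_2\in(0,\infty).
\end{equation}
In the solid torus $|x|\le R/2$ it satisfies
\begin{equation}\label{eq:shape}
|\psi|=\frac1{|t|}f\Big(\frac x{|t|}\Big)+O\big(|t|^{-\frac12}\big),\qquad
\curl A=\frac1{t^2}\,b\Big(\frac x{|t|}\Big)e_\theta+O\big((|t|+|x|)^{-\frac32}\big).
\end{equation}
Moreover, there is a field $B^*\in L^1_{\rm loc}(\R^3)$, smooth away from $\cC$, such that, in the sense of distributions as $t\to0^-$,
\begin{equation}\label{eq:measures}
|\psi(t)|^2\to\frac M{2\pi R}\,\delta_\cC,\qquad \curl A(t)\to\norm{b}_{L^1(\R^2)}\,e_\theta\,\delta_\cC+B^*.
\end{equation}
\end{theorem}

\begin{remark}
Several comments are in order.
\begin{enumerate}
\item Threshold. By Proposition \ref{prop:bound} and Theorem \ref{thm:main}, the energy norm of a smooth solution can blow up if and only if $g>2$.

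\item Mass. There is no smallness threshold, since a small mass is compensated by a small circle. In particular the values of $g$ and $M$ of the electron are covered. This is a statement about the equations: the collapse takes place at scales where \eqref{eq:MP} is no longer a valid physical model.

\item Profile. The particle occupies the ground state of a closed magnetic flux tube, and its current makes the tube contract at constant speed. At time $0$ the tube has become a singular flux line.

\item Scope. We do not study the stability of these solutions. Nor do we treat the instability at $g=2$ caused by nuclei, which is the setting of the question in \cite{Ki20b}.
\end{enumerate}
\end{remark}

The closest earlier results concern the Zakharov system, where a Schr\"odinger field is coupled to a scalar wave. Glangetas and Merle \cite{GM94} found planar self-similar solutions with the same scaling as our flux tube. Their stability was proved by Ghoul, Liu and Masmoudi \cite{GLM26}, who also exploit the instantaneous ground state of the potential. In three dimensions, Yin \cite{Yi26} constructed smooth asymptotically self-similar blow-up solutions, and Liu \cite{Li26} proved blow-up for radial data of negative energy. For \eqref{eq:MP} spherical symmetry is not available, because it forces the magnetic field to vanish. In addition the coupling contains derivatives and must respect the gauge constraints. Finally, for $g$ close to $2$ the attraction due to the spin is almost cancelled by diamagnetism. The idea of placing a lower dimensional singularity along a circle comes from work on the nonlinear Schr\"odinger equation by Rapha\"el \cite{Ra06}, Holmer and Roudenko \cite{HR11} and Zwiers \cite{Zw11}.

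We first build an accurate profile, then solve backwards from times close to $0$, and pass to the limit. This scheme is due to Merle \cite{Me90} and was developed in \cite{Ma05,RS11,MRS14}. The use of approximate solutions of arbitrarily high order to absorb polynomial losses goes back to \cite{KST08,MRS14}; see also Kadar \cite{Ka26}. The main new ingredient is the flux tube. We obtain it for all $g>2$ from a monotonicity property of the ground state current, which rests on the factorization of Aharonov and Casher \cite{AC79}. We do not know whether this profile is nondegenerate, and the rest of the proof is arranged so as not to need it.

\subsection{Notation}\label{sect:notation}
We write $\norm{\cdot}_p$ for the $L^p$ norm, $\ip uv=\int u^*v$, $\Box=\partial_t^2-\Delta$ and $\jy=(1+|y|^2)^{1/2}$. Direct computation gives
\begin{equation}\label{eq:ident}
q(\psi,A+h)=q(\psi,A)-\int h\cdot J(\psi,A)+\int|h|^2|\psi|^2,\qquad \dv J(\psi,A)=-2\Im\big(\psi^*H(A)\psi\big).
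\end{equation}
Since $\nabla(\psi^*\sigma_j\psi)=2\Re(\psi^*\sigma_jD_A\psi)$, the current is a real bilinear expression in $\psi$ and $D_A\psi$ with constant coefficients. The diamagnetic inequality $|\nabla|u||\le|D_Au|$ and the Sobolev and Hardy inequalities give
\begin{equation}\label{eq:hardy}
\norm u_4\lesssim\norm u_2^{1/4}\norm{D_Au}_2^{3/4},\qquad \norm{V(|u||v|)}_\infty\lesssim\norm{D_Au}_2\norm v_2.
\end{equation}

Outside the appendices we assume $g>2$, and we set
\[
\kappa=\gamma-1>0,\qquad\tau=-t,\qquad y=x/\tau,\qquad\rho=|y|,\qquad\ell=(\tau^2+|x|^2)^{1/2}.
\]
A quantity is $\Oi$ if it is $O(\tau^N)$ for all $N$. A function $u\in C^\infty([-1,0);H^\infty)$ is \emph{negligible} if each norm $\norm{\partial_t^ju}_{H^m}$ is $\Oi$, and \emph{tempered} if each of these norms is bounded by a constant times a power of $1/\tau$.

A vector field is \emph{axisymmetric} if its components $(A^z,A^r,A^\theta)$ in the positively oriented frame $(e_z,e_r,e_\theta)$ depend only on $x$. A spinor is axisymmetric if $\psi=\diag(1,e^{i\theta})u(x)$, and then we identify it with $u$. These are the fields fixed by the symmetry of \eqref{eq:MP} which combines a rotation about the $z$-axis with a change of phase. With this identification $dX=2\pi r\,dx$, $r=R+x_2$, the components of $\sigma$ in the frame become $(\sigma_3,\sigma_1,\sigma_2)$, and
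\begin{gather*}
\dv A=\partial_1A^z+\partial_2A^r+r^{-1}A^r,\qquad
\curl A=(\partial_2A^\theta+r^{-1}A^\theta,\,-\partial_1A^\theta,\,\partial_1A^r-\partial_2A^z),\\
D_A=(D_1,D_2,D_3)=\big(\partial_1-iA^z,\ \partial_2-iA^r,\ ir^{-1}\diag(0,1)-iA^\theta\big),\qquad D_A^2=\sum_jD_j^2+r^{-1}D_2.
\end{gather*}
Replacing $r^{-1}$ by $0$ gives the \emph{planar} operators, which we mark with $\flat$. In particular $\Box^\flat=\partial_\tau^2-\Delta_x$ acts componentwise. We fix a unit vector $\xi\in\C^2$ with $\sigma_2\xi=\xi$, that is, with spin along $e_\theta$.

The remaining sections are arranged in the following way. Section \ref{sect:tube} constructs the planar flux tube. In Section \ref{sect:profile} we bend it into a ring which solves \eqref{eq:MP} up to negligible errors. Section \ref{sect:uniform} contains the uniform estimates for the backward flow, and Section \ref{sect:proof} the compactness argument. Propositions \ref{prop:basic} and \ref{prop:bound} are proved in the appendices.

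\section{Construction of the self-similar flux tube}\label{sect:tube}

For real radial functions $f$ and $b$ on $\R^2$, put $y^\perp=(-y_2,y_1)$ and
\begin{equation}\label{eq:ansatz}
a(\rho)=\int_0^\rho b(s)s\,ds,\quad\cA=\frac{a}{\rho^2}\,y^\perp,\quad Q=f\xi,\quad U_0=\frac1\tau Q(y),\quad A_0=\frac1\tau(\cA(y),0).
\end{equation}
Then $\dv^\flat A_0=0$, $\curl^\flat A_0=\tau^{-2}(0,0,b)$, and
\[
\Box^\flat A_0=\tau^{-3}\Big(\frac{\rho^2-1}\rho b'+3b\Big)(y^\perp,0),\qquad
J^\flat(U_0,A_0)=\tau^{-3}k\,(y^\perp,0),\qquad k:=-\frac{2af^2}{\rho^2}-\frac{\gamma(f^2)'}\rho.
\]
The term $i\partial_tU_0$ is smaller than $H^\flat(A_0)U_0$ by a factor $\tau$. At leading order we therefore require, for some $\mu>0$,
\begin{equation}\label{eq:lead}
\big(H^\flat(A_0)+\mu^2\tau^{-2}\big)U_0=0,\qquad\Box^\flat A_0=J^\flat(U_0,A_0),
\end{equation}
that is,
\begin{gather}
-\Delta f+(a^2\rho^{-2}-\gamma b+\mu^2)f=0,\label{eq:f}\\
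(\rho^2-1)b'+3\rho b=\rho k.\label{eq:b}
\end{gather}
The last equation is singular on the light cone $\rho=1$.

\begin{proposition}\label{prop:tube}
{\rm(i) Existence.} There are $\mu>0$ and positive, radially nonincreasing functions $f,b\in C^\infty(\R^2)$ which solve \eqref{eq:f}--\eqref{eq:b}. The function $f$ decays exponentially with all its derivatives. The same holds on $\rho\ge2$ for $a-a_\infty+c_*(\rho^2-1)^{-1/2}$, with suitable constants $a_\infty,c_*$. In particular $b=O(\rho^{-3})$.

{\rm(ii) Ground state property.} The operator $L=-(\nabla-i\cA)^2-\gamma b\sigma_2+\mu^2$ on $L^2(\R^2;\C^2)$ has kernel $\C Q$, and for some $c,C>0$,
\begin{equation}\label{eq:gap}
\ip v{Lv}\ge c\norm v_{H^1}^2-C|\ip Qv|^2.
\end{equation}
If $\Pi$ is the orthogonal projection onto $Q^\perp$, then $L^{-1}\Pi$ is bounded from $\jy^{-N}H^m$ to $\jy^{-N}H^{m+2}$ for all integers $m,N\ge0$.
\end{proposition}

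\subsection{The current of the ground state}
Fix $\delta=1/(3+3\gamma)$, then $\rho_0\in(0,1/2)$ with $(2\rho_0)^{\delta/2}\le1/4$, and $\beta=\delta/\rho_0^2$. Let
\[
\mathcal B=\big\{b\in C([0,\infty)):\ b\text{ is nonincreasing},\ b(\infty)=0,\ b(0)=\beta,\ b(\rho_0)\ge\beta/2\big\}.
\]
This set is convex and closed in the uniform norm. For $b\in\mathcal B$ let $\Phi(\rho)=\int_0^\rho a(s)s^{-1}ds$, so that $\Delta\Phi=b$. We have $0\le\Phi\le\beta\rho^2/4$, and $a\ge\delta/4$ for $\rho\ge\rho_0$. Hence
\begin{equation}\label{eq:Phi}
e^{-2\Phi}\le\min\{1,(\rho_0/\rho)^{\delta/2}\}.
\end{equation}

\begin{lemma}\label{lem:current}
There are $\mu_0,C>0$ such that the following holds for all $b\in\mathcal B$. The operator $h_b=-\Delta+a^2\rho^{-2}-\gamma b$ on $L^2(\R^2)$ has a lowest eigenvalue $-\mu^2$, with $\mu_0^2\le\mu^2\le\kappa\beta$. Let $f$ be its positive radial eigenfunction with $f(0)=1$. Then $w=e^\Phi f$ satisfies $w'<0$ for $\rho>0$. The function $k$ is continuous, positive and nonincreasing, and
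\begin{equation}\label{eq:k}
k(0)\le\kappa(1+\gamma)\beta,\qquad\rho k\ge-\kappa(f^2)',\qquad k\le C\rho^{-\delta/2},\qquad\sup_{[1/2,2]}|k'|\le C.
\end{equation}
\end{lemma}

\begin{proof}
Since $(-\Delta+a^2\rho^{-2}-b)e^{-\Phi}=0$, for real compactly supported $\eta\in H^1$ we have
\[
\ip{e^{-\Phi}\eta}{h_be^{-\Phi}\eta}=\int e^{-2\Phi}\big(|\nabla\eta|^2-\kappa b\eta^2\big)\,dy.
\]
Thus $h_b\ge-\kappa\beta$. If $\eta=1$ on $\{\rho\le\rho_0\}$, the right side is at most $\norm{\nabla\eta}_2^2-\frac\pi2\kappa\delta e^{-\delta/2}$. In two dimensions we can fix such an $\eta$ with $\norm{\nabla\eta}_2$ as small as we wish. So the bottom of the spectrum is at most $-\mu_0^2<0$, with $\mu_0$ independent of $b$. The essential spectrum lies in $[0,\infty)$ because $b(\infty)=0$. Hence the bottom is a simple eigenvalue with a positive radial eigenfunction $f$, which decays exponentially by the maximum principle. By \eqref{eq:f}, $\rho f'$ has a limit at infinity, and this limit is $0$ because $f$ is bounded.

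In terms of $w$, equation \eqref{eq:f} reads
\[
-\rho e^{-2\Phi}w'=I(\rho):=\int_0^\rho(\kappa b-\mu^2)e^{-\Phi}f\,s\,ds.
\]
The left side equals $-e^{-\Phi}(\rho f'+af)$, so $I(\infty)=0$. The factor $\kappa b-\mu^2$ is nonincreasing and negative at infinity. It must therefore be positive near $0$, and $I>0$ on $(0,\infty)$. It follows that $w'<0$, that $f$ is decreasing, and that $f\le e^{-\Phi}$.

From the definition of $k$ we now obtain
\begin{equation}\label{eq:kformula}
k=2\kappa\,\frac a{\rho^2}\,f^2+2\gamma\,w\,\frac I{\rho^2},\qquad \rho k+\kappa(f^2)'=\frac{2wI}\rho\ge0.
\end{equation}
The function $2a/\rho^2$ is the mean of $b$ over a disc, so it is positive and nonincreasing. The same is true of $2I/\rho^2$. Indeed, as long as $\kappa b\ge\mu^2$ it is the mean of a nonincreasing function, and afterwards $I$ itself decreases. Hence $k$ is positive and nonincreasing, with $k(0)=\kappa\beta+\gamma(\kappa\beta-\mu^2)$. The third bound in \eqref{eq:k} follows from $w\le1$, $I\le\kappa\beta\int_0^\rho e^{-2\Phi}s\,ds$ and \eqref{eq:Phi}. The fourth holds because $a,f,w,I$ are bounded in $C^1([1/2,2])$ uniformly in $b$.
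\end{proof}

\subsection{Proof of Proposition \ref{prop:tube}}
\mbox{}

\noindent{\bf Step 1:} An invariant set. For $b\in\mathcal B$, with $k$ as in Lemma \ref{lem:current}, define
\begin{equation}\label{eq:btilde}
\tilde b(\rho)=\frac12\int_0^1\lambda^{1/2}\,k\big(\sqrt{1-\lambda+\lambda\rho^2}\big)\,d\lambda
=|\rho^2-1|^{-3/2}\Big|\int_1^\rho|s^2-1|^{1/2}k(s)\,s\,ds\Big|,
\end{equation}
where the second expression is for $\rho\ne1$. By the first expression, $\tilde b$ is continuous, positive and nonincreasing, and $\tilde b\le C\rho^{-\delta/2}$. By the second, $(\rho^2-1)\tilde b'+3\rho\tilde b=\rho k$ for $\rho\ne1$. Since $f(1/2)^2\le1/4$ by \eqref{eq:Phi}, the bounds \eqref{eq:k} give
\[
\tilde b(0)\ge\frac{\sqrt3}2\int_0^{1/2}k\,s\,ds\ge\frac{\sqrt3}2\,\kappa\big(1-f(1/2)^2\big)\ge\frac\kappa2.
\]
On $[0,1/2]$ the differential equation gives $-\tilde b'\le\frac43\rho k(0)$. Therefore
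\[
\tilde b(0)-\tilde b(\rho_0)\le\tfrac23\kappa(1+\gamma)\delta=\tfrac29\kappa\le\tfrac12\tilde b(0).
\]
Thus $Tb=\beta\tilde b/\tilde b(0)$ defines a map $T:\mathcal B\to\mathcal B$.

\noindent{\bf Step 2:} The fixed point. The functions $Tb$ tend to $0$ at infinity uniformly in $b$. They are uniformly Lipschitz on compact sets: on $[1/2,2]$ by \eqref{eq:k} and \eqref{eq:btilde}, and elsewhere by the differential equation. So $T(\mathcal B)$ is relatively compact.

To see that $T$ is continuous, let $b_n\to b$ in $\mathcal B$. Every subsequence has a further subsequence along which $\mu_n\to\mu_*\ge\mu_0$. Then $f_n$ converges in $C^1_{\rm loc}$ to the regular solution $f_*$ of \eqref{eq:f} with data $b,\mu_*$ and $f_*(0)=1$, and $0\le f_*\le1$. The potential in \eqref{eq:f} is at least $\mu_*^2/2$ near infinity, so the bounded solution $f_*$ decays exponentially. As a nonnegative eigenfunction, it is the ground state of $h_b$. Hence $k_n\to k$ pointwise and boundedly. It follows that $Tb_n\to Tb$ pointwise, and uniformly by compactness.

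Schauder's theorem now gives $b=Tb$. After multiplying $f$ by $(\beta/\tilde b(0))^{1/2}$ we have $b=\tilde b$, and \eqref{eq:f}--\eqref{eq:b} hold for $\rho\neq1$.

\noindent{\bf Step 3:} Regularity and decay. On $(0,\infty)$, if $b\in C^m$ then $a\in C^{m+1}$ and $f\in C^{m+2}$. Then $k\in C^{m+1}$, and $b\in C^{m+1}$ by the first expression in \eqref{eq:btilde}. So $f$ and $b$ are smooth for $\rho>0$, in particular across $\rho=1$. In the unit disc $f$ and $\cA$ belong to $W^{2,\infty}_{\rm loc}$ and solve \eqref{eq:f} together with
\[
-\Delta\cA+(y\cdot\nabla+1)(y\cdot\nabla+2)\cA=-2f^2\cA+\gamma(\partial_2f^2,-\partial_1f^2).
\]
This system is elliptic there, which gives smoothness at the origin.

By \eqref{eq:f}, $f'$ decays exponentially, and hence so does $k$. By \eqref{eq:btilde}, $b$ equals $c_*(\rho^2-1)^{-3/2}$ up to an exponentially small term, and integration gives the statement on $a$. The bounds on higher derivatives follow by differentiating \eqref{eq:f} and \eqref{eq:b}. This proves (i).

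\noindent{\bf Step 4:} The spectrum of $L$. On the subspace $\sigma_2=-1$ we have $L\ge\mu^2$. On the subspace $\sigma_2=1$, the operator acts on the angular mode $m\in\mathbb Z$ as
\[
L_m=-\partial_\rho^2-\rho^{-1}\partial_\rho+(m-a)^2\rho^{-2}-\gamma b+\mu^2.
\]
We know that $L_0\ge0$, with kernel $\C f$. For $m<0$ we have $L_m\ge L_0+m^2\rho^{-2}$, since $a\ge0$. For $m>0$ we compute
\[
L_m(\rho^mf)=-\frac{2m}\rho\Big(f'+\frac a\rho f\Big)\rho^m=-\frac{2mw'}{\rho w}\,\rho^mf.
\]
Writing a test function as $\rho^mf\eta$ and integrating by parts gives $L_m\ge-2mw'/(\rho w)$ in the sense of forms, and this function is positive. Thus $L\ge0$ and $\ker L=\C Q$.

The coefficients of $L-(-\Delta+\mu^2)$ tend to zero at infinity with all their derivatives. So the essential spectrum of $L$ is $[\mu^2,\infty)$, and \eqref{eq:gap} follows. For the same reason $L:\jy^{-N}H^{m+2}\to\jy^{-N}H^m$ is a compact perturbation of an isomorphism. Its range thus has codimension one, and it is contained in $Q^\perp$. This proves (ii).\qed

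\section{Construction of the refined ring profile}\label{sect:profile}

From now on $M>0$ is fixed and $2\pi R\norm f_2^2=M$. We remove the fast phase of the wave function by adding a function $\omega(t)$ to the Hamiltonian.

\begin{proposition}\label{prop:profile}
There are tempered axisymmetric fields $\Psi,\bA$ with $\dv\bA=0$, and a real function $\omega\in C^\infty([-1,0))$, with the following properties. We write $D=D_\bA$.

{\rm(i) Equations.} We have $\norm\Psi_2^2=M+\Oi$ and, with $R_1$ and $R_2=\PP R_2$ negligible,
\begin{equation}\label{eq:approx}
i\partial_t\Psi=\big(H(\bA)+\nu V(|\Psi|^2)+\omega\big)\Psi+R_1,\qquad\Box\bA=\PP J(\Psi,\bA)+R_2.
\end{equation}

{\rm(ii) Size.} We have $\omega^{(j)}=O(\tau^{-2-j})$ for all $j$. For $j,l\in\{0,1\}$ and $2\le p\le\infty$,
\begin{equation}\label{eq:size}
\norm{D^l\partial_t^j\Psi}_p\lesssim\tau^{-1-j-l+2/p},\qquad\norm{\partial_t\bA}_\infty+\norm{\curl\bA}_\infty\lesssim\tau^{-2}.
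\end{equation}

{\rm(iii) Coercivity.} Let $\norm\eps_{*}^2=\norm{D\eps}_2^2+\tau^{-2}\norm\eps_2^2$. There are $c,C>0$ such that, for small $\tau$ and all axisymmetric $\eps\in H^1$,
\begin{equation}\label{eq:coer}
q(\eps,\bA)+\omega\norm\eps_2^2\ge c\norm\eps_*^2-C\tau^{-2}|\ip\Psi\eps|^2.
\end{equation}

{\rm(iv) Asymptotics.} The pair $(\Psi,\bA)$ satisfies \eqref{eq:rate}, \eqref{eq:shape} and \eqref{eq:measures}.
\end{proposition}

We first work in the Lorenz gauge, where the field equations are local, and pass to the Coulomb gauge at the end.

\subsection{The linearized field equation}
Let $\Omega=\{(\tau,x):\tau\ge0\}\setminus\{0\}$. For $d\in\mathbb Z$ we use three classes of functions \emph{of degree $d$}.
\begin{itemize}
\item $\cH^d$ consists of finite sums $\sum_p(\log\ell)^pF_p$, with $F_p\in C^\infty(\Omega)$ homogeneous of degree $d$.
\item $\cS^d$ consists of finite sums $\sum_p\tau^d(\log\tau)^pF_p(y)$, with $F_p$ in the Schwartz class.
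\item $\mathcal P^d$ is defined like $\cS^d$, but each derivative of $F_p$ is only required to have polynomial growth.
\end{itemize}
Since $\ell=\tau\jy$, we have $\cS^d\subset\cH^d\subset\mathcal P^d$, and $\cS^d$ consists exactly of the elements of $\cH^d$ that vanish to infinite order on $\tau=0$. Also $\mathcal P^d\cdot\cS^{d'}\subset\cS^{d+d'}$. A derivative lowers the degree by one, and multiplication by $x_j$ raises it by one. By Proposition \ref{prop:tube} and the identity $(\rho^2-1)^{-1/2}=\tau(|x|^2-\tau^2)^{-1/2}$, we have $U_0\in\cS^{-1}$ and $A_0\in\cH^{-1}$.

\begin{lemma}\label{lem:linear}
Let $\cK$ be a linear operator on real scalar or vector valued functions of $y$, bounded from $\jy^NH^m$ to $\jy^{-N}H^m$ for all integers $m,N\ge1$. Let it act on functions of $(\tau,x)$ in the variable $y$, at fixed $\tau$. Then for every $d\ge0$ and $F\in\cH^{d-2}$ there is $v\in\cH^d$ with
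\[
\Box^\flat v-\tau^{-2}\cK v=F.
\]
\end{lemma}

\begin{proof}
\noindent{\bf Step 1:} Reduction to a localized source. Define functions of $x\ne0$ by $v^{(0)}=v^{(1)}=0$ and $v^{(l+2)}=\Delta v^{(l)}+\partial_\tau^lF|_{\tau=0}$. Then $v^{(l)}=\sum_{p\le p_0}(\log|x|)^pv_{l,p}$, where $v_{l,p}$ is homogeneous of degree $d-l$ and $p_0$ is independent of $l$. Borel's lemma gives $v_p\in C^\infty(\Omega)$, homogeneous of degree $d$ and supported in $\{\tau\le|x|\}$, with $\partial_\tau^lv_p|_{\tau=0}=v_{l,p}$. The function $\tilde v=\sum_p(\log|x|)^pv_p$ lies in $\cH^d$, and both $\Box^\flat\tilde v-F$ and $\tau^{-2}\cK\tilde v$ lie in $\cS^{d-2}$. By linearity we may thus assume that
\[
F=\tau^{d-2}(\log\tau)^pj_0(y),\qquad j_0\text{ Schwartz}.
\]
We complexify $\cK$ and take the real part at the end.

\noindent{\bf Step 2:} The free equation. Given a Schwartz function $j$, let $W(\tau,x)$ solve $\Box^\flat W=0$ with $W(1)=0$ and $\partial_\tau W(1)=-j$. For $\Re s<0$ put
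\[
u_s[j](\tau,x)=\int_0^{1/\tau}\lambda^{-s-1}W(\lambda\tau,\lambda x)\,d\lambda.
\]
This function is homogeneous of degree $s$, and differentiation gives
\begin{equation}\label{eq:us}
\Box^\flat u_s[j]=\tau^{s-2}j(x/\tau).
\end{equation}
It is smooth on $\Omega$, including the boundary $\tau=0$, because all derivatives of $W(\tau,\cdot)$ decrease rapidly, uniformly for $0\le\tau\le1$. On a compact subset of $\Omega$, the part of the integral away from $\lambda=0$ is entire in $s$. Near $\lambda=0$ we insert the Taylor expansion of $W$ at the origin. This continues $u_s$ to a meromorphic family, for $s\in\C$, of continuous maps from the Schwartz class to $C^\infty(\Omega)$. The homogeneity and \eqref{eq:us} persist.

Let $G_sj=u_s[j](1,\cdot)$. Fix $n=d+1$, and let $T_l$ be the homogeneous Taylor polynomial of degree $l$ of $W$ at the origin. For $\Re s<n$,
\[
G_sj(y)=\sum_{l<n}\frac{T_l(1,y)}{l-s}+\int_0^1\lambda^{-s-1}\Big(W-\sum_{l<n}T_l\Big)(\lambda,\lambda y)\,d\lambda.
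\]
Let $m\ge n+1$ and $\norm j_{H^m}\le1$. By the energy and Sobolev inequalities, $W(\lambda,\cdot)$ is bounded in $H^{m+1}$ and $W$ is bounded in $C^n([0,1]\times\R^2)$. So the function $y\mapsto(W-\sum T_l)(\lambda,\lambda y)$ is $O(\lambda^n\jy^n)$, and its derivatives of order $m+1$ have $L^2$ norm $O(\lambda^m)$. By interpolation on unit balls, its norm in $\jy^{n+2}H^{m+1}$ is $O(\lambda^n)$. Consequently, for all $m\ge n+1$ and all $N$,
\begin{equation}\label{eq:smoothing}
\cK G_s:H^m\to\jy^{-N}H^{m+1}
\end{equation}
is meromorphic in $\Re s<n$, with simple poles and residues of finite rank. In particular $\cK G_s$ is compact on $H^m$. For real $s<-1$, the original integral gives $\norm{G_s}_{H^m\to H^{m+1}}\lesssim\int_0^1\lambda^{-s-2}d\lambda$, which tends to $0$ as $s\to-\infty$.

\noindent{\bf Step 3:} Inversion. We use the meromorphic Fredholm theorem \cite[Theorem XIII.13]{RS78}: if $K(s)$ is a meromorphic family of compact operators on a connected open set, with principal parts of finite rank, and $1-K(s)$ is invertible at one point, then $(1-K(s))^{-1}$ is meromorphic. Thus $j_s=(1-\cK G_s)^{-1}j_0$ is meromorphic in $\Re s<n$ with values in $H^{n+1}$.

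By $j_s=j_0+\cK G_sj_s$ and \eqref{eq:smoothing}, $j_s$ is holomorphic with values in the Schwartz class on a punctured disc around $s=d$. Its Laurent coefficients are contour integrals, so they are Schwartz functions, and only finitely many negative ones are nonzero. The family $v_s=u_s[j_s]$ satisfies $(\Box^\flat-\tau^{-2}\cK)v_s=\tau^{s-2}j_0(y)$. Hence
\[
v=p!\,\operatorname*{Res}_{s=d}\frac{v_s}{(s-d)^{p+1}}
\]
solves the equation. It belongs to $\cH^d$, because $\ell^{-s}v_s$ is a meromorphic family in $C^\infty(\Omega)$ of functions homogeneous of degree $0$.
\end{proof}

\subsection{The formal solution}
We look for formal series $U=\sum U_k$, $A=\sum A_k$, $\varphi=\sum\varphi_k$, $\omega=\sum\omega_k$, with
\begin{equation}\label{eq:classes}
U_k\in\cS^{k-1},\qquad A_k,\varphi_k\in\cH^{k-1}\text{ real},\qquad\omega_k\in\tau^{k-2}\R[\log\tau]\qquad(k\ge0).
\end{equation}
Here $U_0,A_0$ are given by \eqref{eq:ansatz} and Proposition \ref{prop:tube}, $\varphi_0=0$ and $\omega_0=\mu^2\tau^{-2}$. The quantities that should vanish are
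\begin{gather*}
\cR_U=-i\partial_tU+\big(H(A)+\varphi+\omega+(\nu-1)V(|U|^2)\big)U,\qquad\cR_A=\Box A-J(U,A),\\
\cR_\varphi=\Box\varphi-|U|^2,\qquad\Gamma=\partial_t\varphi+\dv A,\qquad\mathcal M=2\pi\int|U|^2r\,dx-M.
\end{gather*}

We order them by degree after expanding $r^{-1}$ in powers of $x_2$. The Coulomb term is expanded as follows. For an axisymmetric density $n$ supported in $|x|\le R/2$, and for $|x|\le R/2$,
\begin{equation}\label{eq:ring}
V(n)(x)=\int\!\!\int_0^{2\pi}\frac{n(x')\,r'\,d\theta\,dx'}{4\pi\big(|x-x'|^2+4rr'\sin^2\frac\theta2\big)^{1/2}}
=\int\big(K_1(x,x')\log|x-x'|+K_2(x,x')\big)n(x')\,dx',
\end{equation}
with smooth real kernels $K_1,K_2$. This is the classical expansion of the complete elliptic integral near modulus one \cite[(19.12.1)]{DLMF}. For $n\in\cS^d$, inserting the Taylor series of $K_1,K_2$ at $(0,0)$ defines $V(n)$ as a formal series with terms in $\mathcal P^{d+2+l}$, $l\ge0$.

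With these conventions the terms of $\cR_U$ lie in the classes $\cS^d$, those of $\cR_A,\cR_\varphi,\Gamma$ in the classes $\cH^d$, and those of $\mathcal M$ in $\tau^d\R[\log\tau]$. By \eqref{eq:ident},
\begin{equation}\label{eq:bianchi}
\partial_t|U|^2+\dv J(U,A)=-2\Im(U^*\cR_U),\qquad\Box\Gamma=\partial_t\cR_\varphi+\dv\cR_A-2\Im(U^*\cR_U).
\end{equation}

\begin{lemma}\label{lem:formal}
The terms \eqref{eq:classes} can be chosen so that $\cR_U,\cR_A,\cR_\varphi,\Gamma,\mathcal M$ vanish as formal series.
\end{lemma}

\begin{proof}
We arrange by induction that, for the sums up to index $k$, the series $\cR_U,\cR_A,\cR_\varphi$ contain only degrees $\ge k-2$, the series $\Gamma$ only degrees $\ge k-1$, and $\mathcal M$ only degrees $\ge k+1$. For $k=0$ this follows from \eqref{eq:lead}, $\dv^\flat A_0=0$ and the choice of $R$.

Let $k\ge1$ and assume the claim for $k-1$. Let $F_U,F_A,F_\varphi$ be the terms of degree $k-3$ in $\cR_U,\cR_A,\cR_\varphi$, and let $F_M$ be the term of degree $k$ in $\mathcal M$. Adding the terms of index $k$ cancels them, and creates nothing of lower degree, provided that
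\begin{gather}
\tau^{-2}LU_k+(H'A_k+\omega_k)U_0=-F_U,\qquad4\pi R\,\Re\int U_0^*U_k\,dx=-F_M,\label{eq:stepU}\\
\Box^\flat A_k-J'(U_k,A_k)=-F_A,\qquad\Box^\flat\varphi_k=-F_\varphi.\label{eq:stepA}
\end{gather}
Here $L$ acts in $y$, and $H'$ and $J'$ are the differentials of $H^\flat$ at $A_0$ and of $J^\flat$ at $(U_0,A_0)$.

\noindent{\bf Step 1:} The wave function. Integrate the first identity in \eqref{eq:bianchi}, for the sums up to $k-1$, against $2\pi r\,dx$. The left side becomes $\partial_t\mathcal M$, which has no term of degree $k-2$. The term of that degree on the right gives $\Im\int U_0^*F_U\,dx=0$.

The operator $H'A_k$ is symmetric. So for any $A_k\in\cH^{k-1}$ there is a unique \emph{real} $\omega_k\in\tau^{k-2}\R[\log\tau]$ for which $F_U+(H'A_k+\omega_k)U_0$ is orthogonal to $U_0$. By Proposition \ref{prop:tube}(ii), \eqref{eq:stepU} is then solved by
\[
U_k=-\frac{F_M}{2M}U_0-\tau^2L^{-1}\Pi\big(F_U+(H'A_k)U_0\big)\in\cS^{k-1}.
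\]

\noindent{\bf Step 2:} The potentials. With this $U_k$, the first equation in \eqref{eq:stepA} becomes $\Box^\flat A_k-\tau^{-2}\cK A_k=F$, with a known $F\in\cH^{k-3}$ and
\[
\cK v=J'\big(-L^{-1}\Pi(H'v)Q,\ v\big),
\]
where $H'$ and $J'$ are taken at $\tau=1$. The map $v\mapsto(H'v)Q$ is a first order operator with Schwartz coefficients. So is $J'$ in its first argument, while $J'(0,v)=-2f^2v$. Since $L^{-1}\Pi$ gains two derivatives, $\cK$ satisfies the hypothesis of Lemma \ref{lem:linear}, which provides $A_k$. The same lemma with $\cK=0$ provides $\varphi_k$.

\noindent{\bf Step 3:} The gauge condition. Let $\Gamma_k$ be the term of degree $k-2$ in $\Gamma$ for the sums up to $k$. The right side of the second identity in \eqref{eq:bianchi} now contains only degrees $\ge k-3$. Hence $\Box^\flat\Gamma_k=0$. The Cauchy data of $\Gamma_k$ at $\tau=1$ are smooth, so $\Gamma_k$ is the restriction of a smooth function on $\R^{1+2}$. Comparing with its Taylor expansion along rays through the origin, we see that $\Gamma_k$ is a homogeneous polynomial of degree $k-2$, and is zero if $k=1$.

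Choose a homogeneous polynomial $p(x)$ of degree $k-1$ with $\Delta p=-\partial_t\Gamma_k|_{t=0}$, and put $P=p-\int_0^t\Gamma_k\,dt'$. Then $\Box^\flat P=0$ and $\partial_tP=-\Gamma_k$. Replacing $\varphi_k$ by $\varphi_k+P$ removes $\Gamma_k$ and leaves \eqref{eq:stepU}--\eqref{eq:stepA} intact. This closes the induction.
\end{proof}

\subsection{Proof of Proposition \ref{prop:profile}}
\mbox{}

\noindent{\bf Step 1:} Summation. Let $\zeta\in C_c^\infty(-1,1)$ be equal to $1$ near $0$, and set
\[
U^\sharp=\zeta\Big(\frac{4|x|}R\Big)\sum_k\zeta\Big(\frac\tau{\delta_k}\Big)U_k,\qquad
(A^\sharp,\varphi^\sharp)=\sum_k\zeta\Big(\frac\ell{\delta_k}\Big)(A_k,\varphi_k),\qquad\omega=\sum_k\zeta\Big(\frac\tau{\delta_k}\Big)\omega_k.
\]
As in Borel's lemma, we let $\delta_k\le R/4$ decrease to $0$ so fast that the following holds. For all $n,N\ge0$ and all derivatives $\partial^\alpha$ in $(\tau,x)$, on $0<\tau\le1$, $|x|\le R/2$,
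\begin{equation}\label{eq:borel}
\begin{gathered}
\Big|\partial^\alpha\Big(U^\sharp-\sum_{k\le n}U_k\Big)\Big|\lesssim\tau^{n-\frac12-|\alpha|}\jy^{-N},\qquad
\Big|\partial^\alpha\Big(\omega-\sum_{k\le n}\omega_k\Big)\Big|\lesssim\tau^{n-\frac32-|\alpha|},\\
\Big|\partial^\alpha\Big((A^\sharp,\varphi^\sharp)-\sum_{k\le n}(A_k,\varphi_k)\Big)\Big|\lesssim\ell^{n-\frac12-|\alpha|}.
\end{gathered}
\end{equation}

We regard $U^\sharp,A^\sharp,\varphi^\sharp$ as axisymmetric fields on $\R^3$ supported in $|x|\le R/4$. From now on $\cR_U,\cR_A,\cR_\varphi,\Gamma,\mathcal M$ denote their actual errors. By Taylor's formula, the expansions of $r^{-1}$ and of \eqref{eq:ring} are asymptotic and may be differentiated. The remainders in the latter grow at most polynomially in $y$, which is absorbed by the factor $U^\sharp$. So Lemma \ref{lem:formal} and \eqref{eq:borel}, with $n$ arbitrarily large, show that $\cR_U$ is negligible and $\mathcal M=\Oi$.

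They also show that $\cR_A,\cR_\varphi,\Gamma$, which are smooth on $\Omega$, are $O(\ell^N)$ for all $N$ together with their derivatives. These three errors therefore extend smoothly to $[-1,0]\times\R^3$, have compact support, and vanish to infinite order on $\{0\}\times\cC$.

\noindent{\bf Step 2:} Correction of the field away from the circle. Let $\mathbf E^\sharp=-\nabla\varphi^\sharp-\partial_tA^\sharp$. The errors in Maxwell's equations are
\begin{align*}
n_*&:=\dv\mathbf E^\sharp-|U^\sharp|^2=\cR_\varphi-\partial_t\Gamma,\\
j_*&:=\curl\curl A^\sharp-\partial_t\mathbf E^\sharp-J(U^\sharp,A^\sharp)=\cR_A+\nabla\Gamma.
\end{align*}
Let $n_0=n_*|_{t=0}$. We claim that there is an axisymmetric field $\mathbf e\in H^\infty$ with $\dv\mathbf e=n_0$ which vanishes to infinite order on $\cC$. Consider $\mathbf e'=-\nabla V(n_0)\in H^\infty$ and, on $|x|<R/2$, the field $\mathbf e''=\big(\int_0^{x_1}n_0(s,x_2)\,ds\big)e_z$. Both have divergence $n_0$ and no $e_\theta$ component, and $\mathbf e''$ vanishes to infinite order on $\cC$. By the Poincar\'e lemma on the disc, $\mathbf e'-\mathbf e''=\curl(Ze_\theta)$ for a smooth function $Z(x)$. Then $\mathbf e=\mathbf e'-\curl(\zeta(4|x|/R)Ze_\theta)$ has the required properties.

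Let $\widetilde A$ solve
\[
\partial_t^2\widetilde A+\curl\curl\widetilde A=-j_*,\qquad\widetilde A(0)=0,\quad\partial_t\widetilde A(0)=\mathbf e.
\]
This is a wave equation for $\PP\widetilde A$ and an ordinary differential equation for $(1-\PP)\widetilde A$, so $\widetilde A\in C^\infty([-1,0];H^\infty)$. The equation determines the time derivatives of $\widetilde A$ at $t=0$ by local operations on $\mathbf e$ and $j_*$. Hence $\widetilde A$ vanishes to infinite order on $\{0\}\times\cC$, and any product of a derivative of $\widetilde A$ with a derivative of $U^\sharp$ is negligible.

With $\mathbf E=\mathbf E^\sharp-\partial_t\widetilde A$ we now have exactly
\begin{equation}\label{eq:ampere}
\curl\curl(A^\sharp+\widetilde A)-\partial_t\mathbf E=J(U^\sharp,A^\sharp)=J(U^\sharp,A^\sharp+\widetilde A)+2\widetilde A|U^\sharp|^2.
\end{equation}
The function $\tilde n=\dv\mathbf E-|U^\sharp|^2=n_*-\partial_t\dv\widetilde A$ is smooth up to $t=0$ and vanishes there. By \eqref{eq:ampere} and \eqref{eq:bianchi}, $\partial_t\tilde n=2\Im((U^\sharp)^*\cR_U)$. So $\tilde n$ is negligible and supported in $|x|\le R/4$.

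\noindent{\bf Step 3:} The Coulomb gauge. Write $A^\sharp+\widetilde A=\bA+\nabla\chi$, with $\bA=\PP(A^\sharp+\widetilde A)$ and $\chi\in L^6$, and put $\Psi=e^{-i\chi}U^\sharp$. Both $\Psi$ and $\bA$ are axisymmetric and tempered. Since $\mathbf E=-\nabla(\varphi^\sharp+\partial_t\chi)-\partial_t\bA$, taking the divergence gives
\begin{equation}\label{eq:chi}
\varphi^\sharp+\partial_t\chi=V(|\Psi|^2)+V(\tilde n).
\end{equation}
By gauge covariance, and by applying $\PP$ to \eqref{eq:ampere}, we obtain \eqref{eq:approx} with
\[
R_1=V(\tilde n)\Psi-e^{-i\chi}\big(\cR_U+(H(A^\sharp+\widetilde A)-H(A^\sharp))U^\sharp\big),\qquad R_2=2\PP(\widetilde A|U^\sharp|^2).
\]
This proves (i).

The density $|\Psi|^2$ is $O(1)$ in $L^1$ and $O(\tau^{-2})$ in $L^\infty$. Hence $|V(|\Psi|^2)|\lesssim\tau^{-2/3}$ and $|\nabla V(|\Psi|^2)|\lesssim\tau^{-4/3}$. By \eqref{eq:chi} and \eqref{eq:borel} with $n=0$, it follows that $|\partial_t\chi|\lesssim\tau^{-1}$ and $|\nabla\partial_t\chi|\lesssim\tau^{-2}$. Together with \eqref{eq:borel}, this gives (ii).

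The quantities in (iv) are gauge invariant, and \eqref{eq:rate}, \eqref{eq:shape} and the first limit in \eqref{eq:measures} follow from \eqref{eq:borel} with $n=0$. The limits in \eqref{eq:rate} are $(2\pi R)^{1/2}\norm{(\nabla-i\cA)f}_2$ and $(2\pi R)^{1/2}\norm b_2$. Away from $\cC$, the field $\curl\bA$ is smooth up to $t=0$, and we let $B^*$ be its value there. Near $\cC$, the difference $\curl\bA-\tau^{-2}b(y)e_\theta$ converges to $B^*$ pointwise and is dominated by the integrable function $C|x|^{-3/2}$. This gives the second limit in \eqref{eq:measures}.

\noindent{\bf Step 4:} Coercivity. By gauge invariance we may use the pair $(U^\sharp,A^\sharp+\widetilde A)$. Denote the left side of \eqref{eq:coer} by $q_\omega(\eps)$. Take smooth functions $\zeta_1,\zeta_2$ of $\rho/\Lambda$, with $\zeta_1^2+\zeta_2^2=1$, $\zeta_1=1$ for $\rho\le\Lambda$ and $\zeta_1=0$ for $\rho\ge2\Lambda$. Then
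\[
q_\omega(\eps)\ge q_\omega(\zeta_1\eps)+q_\omega(\zeta_2\eps)-C\Lambda^{-2}\tau^{-2}\norm\eps_2^2.
\]
On the support of $\zeta_2$ we have $|\curl\bA|\lesssim\Lambda^{-2}\tau^{-2}+1$. Since $\tau^2\omega\to\mu^2$, we get $q_\omega(\zeta_2\eps)\ge\frac12\mu^2\tau^{-2}\norm{\zeta_2\eps}_2^2$ for large $\Lambda$ and small $\tau$.

Let $v(y)=(2\pi R)^{1/2}\tau(\zeta_1\eps)(\tau y)$. On $\rho\le2\Lambda$, as $\tau\to0$, we have $\tau(A^\sharp+\widetilde A)\to(\cA,0)$, $\tau^2\curl\bA\to(0,0,b)$ and $r\to R$ uniformly. Thus, for fixed $\Lambda$,
\begin{gather*}
\tau^2q_\omega(\zeta_1\eps)=\ip v{Lv}+o(1)\norm v_{H^1}^2,\qquad\norm{\zeta_1\eps}_2=(1+o(1))\norm v_2,\\
|\ip Qv|\lesssim|\ip{U^\sharp}\eps|+(\Lambda^{-1}+o(1))\norm\eps_2.
\end{gather*}
We apply \eqref{eq:gap}, and take first $\Lambda$ large and then $\tau$ small. This gives \eqref{eq:coer} with $\tau^{-2}\norm\eps_2^2$ in place of $\norm\eps_*^2$. Since also $q_\omega(\eps)\ge\norm{D\eps}_2^2-C\tau^{-2}\norm\eps_2^2$, (iii) follows.\qed

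\section{Uniform backward estimates}\label{sect:uniform}

To avoid relying on a local theory for \eqref{eq:MP}, we truncate the field equation in frequency. Let $S_n$ be the Fourier projection onto the ball of radius $n$, let $t_n=-1/n$, and consider
\begin{equation}\label{eq:trunc}
\begin{cases}
i\partial_t\psi=\big(H(\bA+h)+\nu V(|\psi|^2)+\omega\big)\psi,\\
\Box h=S_n\PP\big(J(\psi,\bA+h)-J(\Psi,\bA)-R_2\big),\\
\psi(t_n)=\Psi(t_n),\qquad h(t_n)=\partial_th(t_n)=0.
\end{cases}
\end{equation}

For fixed $n$, all Sobolev norms are equivalent on the range of $S_n$, so the first equation has a smooth real magnetic potential. By the energy method, the usual iteration for $(\psi,h,\partial_th)$ is bounded in $H^m$ and contracts in $L^2$ on a short interval. Moreover $\norm{V(|\psi|^2)\psi}_{H^m}\lesssim\norm\psi_{H^1}^2\norm\psi_{H^m}$. Thus \eqref{eq:trunc} has a unique smooth solution, which continues as long as $(\psi,h,\partial_th)$ is bounded in $H^1\times L^2\times L^2$. It is axisymmetric, $h=S_n\PP h$, and $\norm\psi_2$ is conserved.

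In this section all constants, including those in $\Oi$, are independent of $n$. We put
\[
\eta=\psi-\Psi,\qquad[u]_m=\sum_{j\le m}\norm{\partial_t^ju(t)}_{H^{m-j}}.
\]

\begin{proposition}\label{prop:uniform}
There is $t_0<0$ such that, for all large $n$, the solution of \eqref{eq:trunc} exists on $[t_0,t_n]$ and satisfies $[\eta]_m+[h]_m=\Oi$ there, for every $m$.
\end{proposition}

We will use Gronwall's lemma in the following form. If $Y\ge0$ is continuous, then
\begin{equation}\label{eq:gronwall}
Y(\tau)\le C_0\int_{1/n}^\tau Y(\tau')\frac{d\tau'}{\tau'}+\Oi\quad\Longrightarrow\quad Y(\tau)=\Oi.
\end{equation}
Indeed, for $N>C_0$ a source $\tau^N$ contributes at most $N\tau^N/(N-C_0)$. So we can afford a growth rate $C/\tau$. The coefficients of the equation are of size $\tau^{-2}$, and the required gain comes from the Hamiltonian structure.

\subsection{The modulated energy estimate}

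\begin{lemma}\label{lem:energy}
There is $t_0<0$ such that, for all large $n$, the solution exists on $[t_0,t_n]$ and satisfies $\norm\eta_{H^1}+\norm h_{H^1}+\norm{\partial_th}_2=\Oi$.
\end{lemma}

\begin{proof}
As long as $\ip\Psi\psi\ne0$, let $\vartheta$ be its continuous argument with $\vartheta(t_n)=0$. Then
\[
\psi=e^{i\vartheta}(\Psi+\eps),\qquad\Im\ip\Psi\eps=0.
\]
Define
\[
\cN^2=\norm\eps_*^2+\norm{\nabla h}_2^2+\norm{\partial_th}_2^2+\tau^{-2}\norm h_2^2.
\]
We work on the largest interval ending at $t_n$, and contained in $[t_0,t_n]$, on which the solution and this decomposition exist and $\cN\le\tau$. There $\norm\eps_2+\norm h_2\lesssim\tau\cN$, and $\norm\eps_4+\norm h_4\lesssim\cN$ by \eqref{eq:hardy}. In particular $|\ip\Psi\psi|\ge M/2$ if $|t_0|$ is small. Conservation of mass and Proposition \ref{prop:profile}(i) give
\begin{equation}\label{eq:orth}
\ip\Psi\eps=-\tfrac12\norm\eps_2^2+\Oi.
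\end{equation}

\noindent{\bf Step 1:} The modulation equation. Let $\mathcal G(\psi,A)=(H(A)+\nu V(|\psi|^2)+\omega)\psi$ and $Z=\mathcal G(\Psi+\eps,\bA+h)-\mathcal G(\Psi,\bA)$. Then
\begin{equation}\label{eq:eps}
i\partial_t\eps=Z+\vartheta'(\Psi+\eps)-R_1.
\end{equation}
With $n_\eps=|\Psi+\eps|^2-|\Psi|^2$ we have
\[
Z=(H(\bA)+\omega)\eps+\big(H(\bA+h)-H(\bA)\big)(\Psi+\eps)+\nu\big(V(|\psi|^2)\eps+V(n_\eps)\Psi\big).
\]
The last term is $O(\cN)$ in $L^2$, by \eqref{eq:hardy}. By the polarized form of \eqref{eq:ident}, the pairing of the middle term with $v\in H^1$ is bounded by a constant times
\[
\int|h|\big(|\Psi+\eps||Dv|+|D(\Psi+\eps)||v|+|h||\Psi+\eps||v|\big).
\]
We estimate $\Psi$, $D\Psi$ and $\curl\bA$ in $L^\infty$ by \eqref{eq:size}, and obtain
\begin{equation}\label{eq:Z}
|\ip Zv|\lesssim\cN\norm v_*.
\end{equation}
Differentiating $\Im\ip\Psi\eps=0$ gives $\vartheta'\ip\Psi{\Psi+\eps}=\Im\ip{\partial_t\Psi}\eps-\Re\ip\Psi{Z-R_1}$. Since $\norm\Psi_*\lesssim\tau^{-1}$,
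\begin{equation}\label{eq:phase}
|\vartheta'|\lesssim\tau^{-1}\cN+\Oi.
\end{equation}

\noindent{\bf Step 2:} The functional. Let $G(\psi,A)=q(\psi,A)+\omega\norm\psi_2^2+\frac\nu2\int V(|\psi|^2)|\psi|^2$. Its differential is $dG(\psi,A)(\eps,h)=2\Re\ip{\mathcal G(\psi,A)}\eps-\int J(\psi,A)\cdot h$. By \eqref{eq:ident},
\begin{align*}
\mathcal F(t,\eps,h)&:=G(\Psi+\eps,\bA+h)-G(\Psi,\bA)-dG(\Psi,\bA)(\eps,h)\\
&\phantom{:}=q(\eps,\bA)+\omega\norm\eps_2^2-\int h\cdot J_\eps+\int|h|^2|\Psi+\eps|^2+\nu\int\Big(V(|\Psi|^2)|\eps|^2+\frac12V(n_\eps)n_\eps\Big),
\end{align*}
where $J_\eps=J(\Psi+\eps,\bA)-J(\Psi,\bA)$. The last two integrals are nonnegative. Since $|J_\eps|\lesssim|\Psi||D\eps|+|D\Psi||\eps|+|\eps||D\eps|$, we have
\[
\Big|\int h\cdot J_\eps\Big|\lesssim\tau^{-1}\norm h_2\norm\eps_*+\cN^3.
\]
Set
\[
\mathcal E=\mathcal F(t,\eps,h)+\tfrac12\norm{\partial_th}_2^2+\tfrac12\norm{\nabla h}_2^2+K_0\tau^{-2}\norm h_2^2.
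\]
If the constant $K_0$ is large and $|t_0|$ is small, then \eqref{eq:coer} and \eqref{eq:orth} give
\begin{equation}\label{eq:Ecoer}
\cN^2\lesssim\mathcal E+\Oi.
\end{equation}

\noindent{\bf Step 3:} The time derivative. The partial differentials of $\mathcal F$ in $\eps$ and in $h$ are $2\Re\ip Z\cdot$ and the pairing with $J(\Psi,\bA)-J(\psi,\bA+h)$. Since $\partial_th=S_n\PP\partial_th$, the contribution of the second one cancels against the current in the equation for $h$. Using \eqref{eq:eps} and $\Im\ip ZZ=0$, we find
\[
\mathcal E'=\partial_t\mathcal F+2\vartheta'\Im\ip Z{\Psi+\eps}-2\Im\ip Z{R_1}-\int R_2\cdot\partial_th+K_0\big(\tau^{-2}\norm h_2^2\big)',
\]
where $\partial_t\mathcal F$ is taken at fixed $(\eps,h)$. The terms containing $R_1,R_2$ are $\Oi$, and the last term is $O(\tau^{-1}\cN^2)$.

For the second term we use that $\Im\ip{\mathcal G(\psi,A)}\psi=0$ for every pair $(\psi,A)$. By \eqref{eq:approx} and \eqref{eq:size},
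\[
\Im\ip Z{\Psi+\eps}=-\Im\ip{\mathcal G(\Psi,\bA)}\eps=-\Im\ip{i\partial_t\Psi-R_1}\eps=O(\cN).
\]
So by \eqref{eq:phase} this term is $O(\tau^{-1}\cN^2)+\Oi$.

It remains to bound $\partial_t\mathcal F$. By \eqref{eq:ident} and \eqref{eq:size},
\begin{align*}
|\partial_tq(\eps,\bA)|+|\omega'|\norm\eps_2^2&\lesssim\tau^{-2}\norm\eps_2\norm{D\eps}_2+\tau^{-3}\norm\eps_2^2\lesssim\tau^{-1}\cN^2,\\
\int|h||\partial_tJ_\eps|&\lesssim\int|h|\Big(|\partial_t\Psi||D\eps|+|D\partial_t\Psi||\eps|+|\partial_t\bA|(|\Psi|+|\eps|)|\eps|\Big)\lesssim\tau^{-1}\cN^2,\\
\int|h|^2|\partial_t\Psi||\Psi+\eps|&\lesssim\tau^{-3}\norm h_2^2+\tau^{-2}\norm h_4^2\norm\eps_2\lesssim\tau^{-1}\cN^2.
\end{align*}
By \eqref{eq:hardy}, the Coulomb terms contribute $O\big((\norm{D\Psi}_2+\norm{D\eps}_2)\norm{\partial_t\Psi}_2\norm\eps_2^2\big)=O(\cN^2)$. Altogether,
\begin{equation}\label{eq:Eprime}
|\mathcal E'|\lesssim\tau^{-1}\cN^2+\Oi.
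\end{equation}

\noindent{\bf Step 4:} Conclusion. Since $\mathcal E(t_n)=0$, the estimates \eqref{eq:Ecoer}, \eqref{eq:Eprime} and \eqref{eq:gronwall} give $\cN=\Oi$. In particular $\cN\le\tau/2$ if $|t_0|$ is small, independently of $n$. By continuity and the continuation criterion, our interval is all of $[t_0,t_n]$. By \eqref{eq:phase}, $\vartheta=\Oi$. The lemma follows, because $\eta=(e^{i\vartheta}-1)\Psi+e^{i\vartheta}\eps$ and $\Psi,\bA$ are tempered.
\end{proof}

\subsection{Higher derivatives}
From here on any fixed negative power of $\tau$ is harmless in front of lower order terms. To avoid a loss of derivatives we differentiate the Schr\"odinger equation in time, as Ozawa and Tsutsumi \cite{OT92} did for the Zakharov system. Subtracting \eqref{eq:approx} from \eqref{eq:trunc} gives
\begin{equation}\label{eq:diff}
i\partial_t\eta+\Delta\eta=\mathcal Q-R_1,\qquad\Box h=S_n\PP(\mathcal J-R_2).
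\end{equation}
Here $\mathcal Q$ is a sum of terms of the types $A\nabla\psi$, $(\nabla A)\psi$, $AA\psi$, $\omega\psi$, $V(\psi\psi)\psi$, and $\mathcal J$ is a sum of terms of the types $\psi\nabla\psi$, $A\psi\psi$. In these expressions each $A$ stands for $\bA$ or $h$, each $\psi$ stands for $\Psi$ or $\eta$ or a conjugate, and at least one factor is $h$ or $\eta$. We use the standard inequalities
\begin{equation}\label{eq:product}
[uv]_m\lesssim[u]_m[v]_{\max(m,2)},\qquad\norm{V(u)}_\infty\lesssim\norm u_1+\norm u_2.
\end{equation}

\begin{lemma}\label{lem:ladder}
Let $k\ge2$, and suppose that $[\eta]_k+[h]_{k+1}=\Oi$ on an interval $[t_*,t_n]\subset[t_0,t_n]$. Then $[\eta]_{k+1}+[h]_{k+2}+\norm\eta_{H^{k+2}}=\Oi$ on this interval. The constants in the conclusion depend on those in the hypothesis, but not on $t_*$ or $n$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1:} Space derivatives of $\eta$. By \eqref{eq:product}, $[\mathcal Q]_{k-1}=\Oi$. The first equation in \eqref{eq:diff} then gives $[\nabla^2\eta]_{k-1}=\Oi$. In particular $\norm\eta_{H^{k+1}}+\norm{\partial_t\eta}_{H^k}=\Oi$. Hence $\norm{\mathcal Q}_{H^k}=\Oi$, and the same equation gives $\norm\eta_{H^{k+2}}=\Oi$.

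\noindent{\bf Step 2:} The field. By Step 1 and \eqref{eq:product}, $\norm{\mathcal J}_{H^{k+1}}+[\nabla\mathcal J]_{k-1}=\Oi$. When $k=2$ we use here the $L^\infty$ bound on $\nabla\eta$ for the terms $\nabla\psi\nabla\psi$. The energy inequality for the wave equation gives $\norm{\nabla h}_{H^{k+1}}+\norm{\partial_th}_{H^{k+1}}=\Oi$. Expressing the higher time derivatives through \eqref{eq:diff}, we obtain $[\nabla h]_{k+1}=\Oi$.

\noindent{\bf Step 3:} Time derivatives of $\eta$. Write $\eta_j=\partial_t^j\eta$, $h_j=\partial_t^jh$ and $Y=\norm{\eta_{k+1}}_2$. So far we know that the following norms are $\Oi$:
\[
\norm{\eta_j}_{H^2}\ (j\le k-1),\qquad\norm{\eta_k}_2,\qquad\norm{h_j}_{H^1}\ (j\le k+1),\qquad\norm{h_j}_{W^{1,\infty}}\ (j\le1).
\]
By the embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$, every term of $\partial_t^k\mathcal Q$ and $\partial_t^{k+1}\mathcal Q$ which contains neither $\nabla\eta_k$ nor $\eta_{k+1}$ is $\Oi$ in $L^2$. Note that no term contains $\eta_k$ twice, because $2k>k+1$. With $A=\bA+h$ we thus have, in $L^2$,
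\begin{align}
\Delta\eta_k&=-i\eta_{k+1}+2iA\cdot\nabla\eta_k+\Oi,\label{eq:etak}\\
i\partial_t\eta_{k+1}&=\big(H(A)+\nu V(|\psi|^2)+\omega\big)\eta_{k+1}+2\nu V(\Re\psi^*\eta_{k+1})\psi\notag\\
&\qquad+2i(k+1)\partial_tA\cdot\nabla\eta_k+\Oi.\label{eq:etak1}
\end{align}
From \eqref{eq:etak} and $\norm{\nabla\eta_k}_2^2\le\norm{\eta_k}_2\norm{\Delta\eta_k}_2$ we get $\norm{\nabla\eta_k}_2^2\le2\norm{\eta_k}_2Y+\Oi$. Therefore $\norm{\partial_tA}_\infty\norm{\nabla\eta_k}_2\le Y+\Oi$.

In \eqref{eq:etak1} the first operator on the right is symmetric. By \eqref{eq:hardy}, the second term is bounded in $L^2$ by $C\norm{D\psi}_2\norm\psi_2Y\lesssim\tau^{-1}Y$. Hence $|Y'|\lesssim\tau^{-1}Y+\Oi$. At $t=t_n$ we have $\eta=h=\partial_th=0$. So \eqref{eq:diff} expresses every time derivative there as a sum of terms containing a derivative of $R_1$ or $R_2$, and $Y(t_n)=O(n^{-N})$ for all $N$. Now \eqref{eq:gronwall} gives $Y=\Oi$, and then $\norm{\nabla\eta_k}_2=\Oi$.

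With Step 1 this proves $[\eta]_{k+1}=\Oi$. It follows that $[\mathcal J]_k=\Oi$, and \eqref{eq:diff} bounds the one remaining norm $\norm{h_{k+2}}_2$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{prop:uniform}}
Let $[t_*,t_n]\subset[t_0,t_n]$ be the largest interval on which
\begin{equation}\label{eq:boot}
\norm\eta_{H^5}+\norm h_{H^4}+\norm{\partial_th}_{H^3}\le1.
\end{equation}
Interpolating with Lemma \ref{lem:energy} gives $\norm\eta_{H^4}+\norm h_{H^3}+\norm{\partial_th}_{H^2}=\Oi$ there. The equations \eqref{eq:diff} then give the same bound, in turn, for $\norm{\partial_t\eta}_{H^2}$, $\norm{\partial_t^2h}_{H^1}$, $\norm{\partial_t^2\eta}_2$ and $\norm{\partial_t^3h}_2$. This is the hypothesis of Lemma \ref{lem:ladder} for $k=2$. By induction, $[\eta]_m+[h]_m=\Oi$ on $[t_*,t_n]$ for every $m$.

In particular the left side of \eqref{eq:boot} is at most $C\tau$, with $C$ independent of $t_*$ and $n$. After decreasing $|t_0|$ so that $C|t_0|\le1/2$, continuity gives $t_*=t_0$.\qed

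\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

Let $(\psi^{(n)},h^{(n)})$ be the solutions of \eqref{eq:trunc}. By Proposition \ref{prop:uniform} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^\infty_{\rm loc}([t_0,0)\times\R^3)$ to a limit $(\Psi+\eta,h)$. By weak lower semicontinuity,
\begin{equation}\label{eq:limit}
[\eta]_m+[h]_m=\Oi\quad\text{on }[t_0,0),\quad\text{for every }m.
\end{equation}
In particular $\eta,h\in C^\infty([t_0,0);H^\infty)$, and $\dv h=0$.

The nonlocal terms pass to the limit at each time. The potentials $V(|\psi^{(n)}|^2)$ converge pointwise, because the densities converge locally uniformly and are bounded in $L^1$. The currents are bounded in $L^2$ and converge locally, hence weakly in $L^2$, while $S_n\to1$ strongly. So $(\Psi+\eta,h)$ solves the two equations in \eqref{eq:trunc} with $S_n$ replaced by $1$. Together with \eqref{eq:approx}, this shows that
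\[
\psi(t)=\exp\Big(i\int_{t_0}^t\omega(t')\,dt'\Big)(\Psi+\eta)(t),\qquad A=\bA+h
\]
is a smooth solution of \eqref{eq:MP} on $[t_0,0)$.

Its mass is constant and tends to $M$ as $t\to0^-$, so it equals $M$. The statements \eqref{eq:rate}, \eqref{eq:shape} and \eqref{eq:measures} follow from Proposition \ref{prop:profile}(iv) and \eqref{eq:limit}. By Proposition \ref{prop:basic} and \eqref{eq:rate}, no smooth solution with the same data at $t_0$ exists up to time $0$.\qed

\appendix

\section{Proof of Proposition \ref{prop:basic}}\label{app:a}

The mass is conserved because $H(A)$ is symmetric and $V(|\psi|^2)$ is real. By \eqref{eq:ident}, the sum of the first two terms of $E$ has derivative $-\int J\cdot\partial_tA$. The field energy has derivative $\int\PP J\cdot\partial_tA=\int J\cdot\partial_tA$. So $E$ is conserved.

Let $(\psi^1,A^1)$ and $(\psi^2,A^2)$ be smooth solutions on a compact interval with the same data at one time. Take a constant $\omega\ge1+\gamma\sup|\curl A^1|$, and set
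\[
\Psi=e^{-i\omega t}\psi^1,\qquad\bA=A^1,\qquad\eps=e^{-i\omega t}(\psi^2-\psi^1),\qquad h=A^2-A^1.
\]
Then $q(\eps,\bA)+\omega\norm\eps_2^2\ge\norm{D\eps}_2^2+\norm\eps_2^2$, with no symmetry or orthogonality condition. Steps 2 and 3 in the proof of Lemma \ref{lem:energy} apply with $\tau$ replaced by $1$, $\vartheta=0$, $R_1=R_2=0$ and $S_n=1$. They give $\cN^2\lesssim\mathcal E$ and $|\mathcal E'|\lesssim\cN^2$ as long as $\cN$ is small. Gronwall's lemma then shows that $\cN\equiv0$.\qed

\section{Proof of Proposition \ref{prop:bound}}\label{app:b}

For $0\le\gamma\le1$ we have $q(\psi,A)=(1-\gamma)\norm{D_A\psi}_2^2+\gamma\norm{\sigma\cdot D_A\psi}_2^2\ge0$. Hence $q(\psi,A)\le E$ and $\norm{\partial_tA}_2^2+\norm{\curl A}_2^2\le2E$. By \eqref{eq:hardy},
\[
\norm{D_A\psi}_2^2\le E+\norm{\curl A}_2\norm\psi_4^2\le E+CE^{1/2}\norm\psi_2^{1/2}\norm{D_A\psi}_2^{3/2},
\]
and Young's inequality gives the bound.\qed

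\end{document}
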